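\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Deficiency Indices of Differential Operators with Positive Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The possible deficiency indices of $\sum_{j=0}^n(-1)^j(p_jy^{(j)})^{(j)}$ on the half-line are determined for positive coefficients $p_j$. For $n\geq2$ every value from $n$ to $2n$ occurs, which settles McLeod's conjecture. For $p_n=1$ the values are exactly $n,\dots,2n-1$. In particular, Everitt's question whether positive coefficients force the limit-point case has a negative answer in order four, even with leading coefficient one. It is also shown that the Dirichlet index need not be minimal. The constructions resemble matrix-valued difference equations that decouple in a frame of the form $A^x$.
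\end{abstract}

\section{Introduction}

The deficiency index problem goes back to Weyl's 1910 paper \cite{We10} on second order equations. For a real expression
\begin{equation}\label{eq:ell}
\ell y=\sum_{j=0}^n(-1)^j\bigl(p_jy^{(j)}\bigr)^{(j)},\qquad 0\leq t<\infty,\quad p_n>0,
\end{equation}
it asks for the number $d(\ell)$ of linearly independent square integrable solutions of $\ell y=\lambda y$ with $\lambda$ non-real. One has $n\leq d(\ell)\leq2n$, and Glazman \cite{Gl50} showed that all these values occur. The case $d(\ell)=n$, in which no boundary condition is needed at infinity, is the limit-point case. The case $d(\ell)=2n$ is the limit-circle case.

For $n=1$ the condition $p_0\geq0$ implies the limit-point case. Everitt asked whether the same holds in higher order when all $p_j\geq0$. He proved it for $y^{(4)}-(p_1y')'+p_0y$ under a growth restriction on $p_1$ \cite{Ev68}, and many further sufficient conditions followed, see \cite{De73,KRZ77}. Kauffman \cite{Ka77} then found a counterexample of order six with power coefficients. The expectation that the intermediate values of Glazman's range all occur for positive coefficients is known as McLeod's conjecture, see Paris and Wood \cite{PW81}. The best result known to us is that of Schultze \cite{Sc92}, who obtained the values $n+2k$ with $0\leq k<n/2$. This leaves out every odd value of $d(\ell)-n$, the limit-circle case, and Everitt's question in order four.

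In this paper the problem is solved in every order. For $n\geq2$ and smooth positive coefficients, the set of deficiency indices is
\[
\{n,n+1,\dots,2n\}\quad\text{in general},\qquad\qquad
\{n,n+1,\dots,2n-1\}\quad\text{if }p_n=1,
\]
see Theorems \ref{thm:range} and \ref{thm:monic}. We also consider the Dirichlet index, which counts the solutions of finite energy. It equals $n$ under various additional hypotheses and has been conjectured to do so in general, see \cite{BHK81,Ka79,Re82}. Theorem \ref{thm:dirichlet} gives a counterexample for every $n\geq2$.

Our constructions have an analogue in matrix-valued orthogonal polynomials. Aldenhoven, Koelink and de los R\'ios \cite{AKR15}, building on \cite{ADR13,DG04}, construct a $q$-difference operator that is symmetric for a scalar weight times $A^x(A^*)^x$. They solve it by passing to the frame $A^x$, where it splits into scalar equations. Such a change of frame preserves positivity, but it changes which solutions are square summable. Consider
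\begin{equation}\label{eq:model}
\sum_{x\geq0}q^{-x}|u_{x+1}-Au_x|^2=\sum_{x\geq0}(z_{x+1}-z_x)^*\,q^{-x}(A^*)^{x+1}A^{x+1}\,(z_{x+1}-z_x),\qquad u_x=A^xz_x.
\end{equation}
For $A=\diag(a_1,\dots,a_n)$ real and invertible and $q$ small, the Euler equation of this form has the solutions $a_i^x$ and $(q/a_i)^x$. So each $|a_i|<1$ gives one square summable solution beyond the minimal number $n$. We show that a scalar expression with positive coefficients can imitate \eqref{eq:model}, with $u_x$ the vector $(y,\dots,y^{(n-1)})$ at the $x$-th point of a lattice. The main tools are a singular limit of Tikhonov type, the saturation method of Jurdjevic and Kupka \cite{JK81}, and pole placement \cite{So98}.

Section \ref{sec:prelim} reduces the problem to an $n$-dimensional space of solutions. In Section \ref{sec:reduced} we derive an equation of order $n$ that produces the matrix $A$. Section \ref{sec:range} treats general positive coefficients, Section \ref{sec:monic} the case $p_n=1$, and Section \ref{sec:dirichlet} the Dirichlet index.

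We leave open which indices occur for $n\geq3$ when only $p_0$ and $p_n$ are non-zero.

\section{Preliminaries}\label{sec:prelim}

We write $\NN=\{0,1,2,\dots\}$. The standard basis vectors are $e_j$, the matrix units are $E_{ij}$, and $S=\sum_{j=1}^{n-1}E_{j,j+1}$.

\subsection{Expressions with positive coefficients}

We call \eqref{eq:ell} \emph{positive} if $p_0,\dots,p_{n-1}\geq0$, $p_n>0$, and $p_0,\dots,p_n,1/p_n$ are piecewise continuous and bounded on bounded intervals. The expression is understood through the quasi-derivatives
\[
u_j=y^{(j-1)}\quad(1\leq j\leq n),\qquad v_n=p_ny^{(n)},\qquad v_j=p_jy^{(j)}-v_{j+1}'\quad(1\leq j<n),
\]
which are required to be locally absolutely continuous. Then $\ell y=p_0y-v_1'$, and $\ell y=0$ is the system
\begin{equation}\label{eq:system}
u'=Su+p_n^{-1}v_ne_n,\qquad v_j'=p_{j-1}u_j-v_{j-1}\quad(1\leq j\leq n),\qquad v_0=0.
\end{equation}
From now on a solution means a solution of $\ell y=0$. By \eqref{eq:system},
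\begin{equation}\label{eq:energy}
(u^*v)'=\sum_{j=0}^np_j|y^{(j)}|^2.
\end{equation}

Let $\cN$ be the $n$-dimensional space of solutions with $u(0)=0$. If $y\in\cN$ and $u(t)=0$ for some $t>0$, then \eqref{eq:energy} gives $y^{(n)}=0$ on $[0,t]$, so $y=0$. Hence $y\mapsto u(t)$ is a bijection $\cN\to\CC^n$ for every $t>0$, and there is a continuous matrix function $R$ with
\begin{equation}\label{eq:R}
v(t)=R(t)u(t),\qquad y\in\cN,\quad t>0.
\end{equation}
The matrix $R(t)$ depends only on the coefficients on $[0,t]$. This allows us to construct $\ell$ one interval at a time.

We use the standard theory of the minimal and maximal operators $T_{\min}$ and $T_{\max}=T_{\min}^*$ in $L^2(0,\infty)$, see \cite{Na68,We87}. Adding a constant to $p_0$ does not change $d(\ell)$.

\begin{lemma}\label{lem:count}
If $\ell$ is positive and $p_0\geq1$, then $d(\ell)=\dim\ker T_{\max}=n+\dim(\cN\cap L^2)$.
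\end{lemma}

\begin{proof}
Since $T_{\min}\geq1$, zero is a point of regular type, which gives the first equality. For the second we show that $y\mapsto u(0)$ maps $\ker T_{\max}$ onto $\CC^n$. The Friedrichs extension $T_F$ is invertible. Functions in its domain have $u(0)=0$, because the form norm dominates the norm of $H^n(0,1)$. As the endpoint $0$ is regular, the domain of $T_{\max}$ contains a function $f$ with any prescribed value of $u(0)$. Then $f-T_F^{-1}\ell f\in\ker T_{\max}$ has the same value.
\end{proof}

\subsection{Two stability lemmas}

Both lemmas are of a familiar type in asymptotic integration. Lemma \ref{lem:smooth} removes the jumps from our examples.

\begin{lemma}\label{lem:smooth}
Let $\ell$ be positive with $p_0\geq1$. There is an expression $\tilde\ell$ with strictly positive $C^\infty$ coefficients and $d(\tilde\ell)=d(\ell)$. If $p_n=1$, we can take $\tilde p_n=1$.
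\end{lemma}

\begin{proof}
Write \eqref{eq:system} as $Z'=HZ$, with fundamental matrix $\Phi$, and put $\omega(t)=e^t\max_{s\leq t}(1+\|\Phi(s)\|)$. Approximating $p_0,\dots,p_{n-1},1/p_n$ in $L^1$ on each unit interval, we find smooth strictly positive coefficients with $\tilde p_0\geq1$ and
\[
\int_0^\infty\omega\,\|\Phi^{-1}(\tilde H-H)\Phi\|\,dt<\infty.
\]
The matrix $G=\Phi^{-1}\tilde\Phi$ satisfies $G'=\Phi^{-1}(\tilde H-H)\Phi G$. So it has an invertible limit $G_\infty$, and $G(t)-G_\infty=O(1/\omega(t))$. Thus $\tilde\Phi G_\infty^{-1}-\Phi=O(e^{-t})$, and the two equations have the same number of $L^2$ solutions. Now apply Lemma \ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $B\in\Mat_n(\CC)$ be diagonalizable, with $k$ eigenvalues of modulus greater than $1$ and $n-k$ of modulus less than $1$. There is $\eps>0$ with the following property. If $B_x$, $x\in\NN$, are invertible and $\|B_x-B\|\leq\eps$, then the square summable solutions of $z_x=B_xz_{x+1}$ form a space of dimension $k$.
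\end{lemma}

\begin{proof}
In a basis of eigenvectors write $z=(z^+,z^-)\in\CC^k\oplus\CC^{n-k}$. Put $\|z\|=\max(|z^+|,|z^-|)$ and $\mathcal C=\{z:|z^+|\geq|z^-|\}$. For small $\eps$ there is $\theta<1$ such that
\[
|z_x^-|\leq\theta\|z_{x+1}\|\quad\text{always},\qquad |z_x^+|\geq\theta^{-1}\|z_{x+1}\|\quad\text{if }z_{x+1}\in\mathcal C.
\]
In particular $z_{x+1}\in\mathcal C$ implies $z_x\in\mathcal C$. A solution that stays in $\mathcal C$ decays geometrically. Any other solution eventually stays outside $\mathcal C$, and it grows geometrically by the first inequality. So the initial values of the square summable solutions form a subspace of $\mathcal C$, which has dimension at most $k$.

Solutions starting in the $k$-dimensional space $B_0\cdots B_{X-1}(\CC^k\oplus0)$ stay in $\mathcal C$ for $x\leq X$. A limit point of these spaces in the Grassmannian, as $X\to\infty$, gives $k$ independent solutions that stay in $\mathcal C$.
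\end{proof}

\section{A reduced equation of order $n$}\label{sec:reduced}

In this section $n\geq2$.

\begin{definition}
A \emph{control} on $[0,L]$, $L>0$, is a step function $c=(c_1,\dots,c_n)$ with all $c_j\geq0$ and $c_n=0$. Its \emph{reduced equation} is
\begin{equation}\label{eq:reduced}
\Psi'=C(c)\Psi,\qquad\Psi(0)=I,\qquad C(c)=S+\sum_{j=1}^{n-1}(-1)^{n-j}c_jE_{nj}.
\end{equation}
\end{definition}

\subsection{Exponentially growing coefficients}

For $\kappa\geq1$ consider the coefficients
\begin{equation}\label{eq:expcoef}
p_n(t)=e^{\kappa t},\qquad p_{j-1}(t)=\kappa^{n-j+1}c_j(t)e^{\kappa t}\quad(1\leq j\leq n).
\end{equation}
With $\xi_j=\kappa^{j-n}e^{-\kappa t}v_j$ and $M=I+S^*$, the system \eqref{eq:system} becomes
\begin{equation}\label{eq:slowfast}
u'=Su+\xi_ne_n,\qquad\xi'=\kappa\bigl(\diag(c)u-M\xi\bigr).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $c$ be a control on $[0,L]$. There is a constant $K$, depending only on $n$, $L$ and a bound for $|c|$, such that all solutions of \eqref{eq:slowfast} satisfy, for $0\leq t\leq L$,
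\[
|\xi(t)-e^{-\kappa tM}\xi(0)|\leq K\max_{s\leq t}|u(s)|,\qquad
|u(t)-\Psi(t)u(0)|\leq\frac K\kappa\bigl(|u(0)|+|\xi(0)|\bigr).
\]
\end{lemma}

\begin{proof}
The function $\|e^{-sM}\|$ is bounded and integrable on $s\geq0$, so variation of constants gives the first estimate. Put $\mu=|u(0)|+|\xi(0)|$. By Gronwall's inequality, $u$ and $\xi$ are $O(\mu)$ uniformly in $\kappa$. We have $\xi=M^{-1}\diag(c)u-\kappa^{-1}M^{-1}\xi'$ and $(M^{-1})_{nj}=(-1)^{n-j}$. Substituting this in the equation for $u$ and integrating gives
\[
u(t)=u(0)+\int_0^tC(c(s))u(s)\,ds+O(\mu/\kappa).
\]
A second use of Gronwall's inequality completes the proof.
\end{proof}

\subsection{The attainable matrices}

The matrix $\Psi(L)$ plays the role of $A$ in \eqref{eq:model}. Proposition \ref{prop:dense} shows that the signs in \eqref{eq:reduced} put essentially no restriction on it.

\begin{proposition}\label{prop:dense}
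The matrices $\Psi(L)$, for all $L$ and all controls on $[0,L]$, are dense in $\SL_n(\RR)$.
\end{proposition}

\begin{proof}
Since $C(c)$ has trace zero and controls can be concatenated, the closure $\Sigma$ of this set is a subsemigroup of $\SL_n(\RR)$ containing $I$. By the Lie product formula,
\[
\mathfrak w=\{X:e^{tX}\in\Sigma\text{ for all }t\geq0\}
\]
is a closed convex cone. It contains every $C(c)$, and hence $(-1)^{n-1}E_{n1}=\lim_{s\to\infty}C(se_1)/s$. The closed group $\Sigma\cap\Sigma^{-1}$ has Lie algebra $\mathfrak h=\mathfrak w\cap(-\mathfrak w)$, and conjugation by this group preserves $\mathfrak w$. It suffices to show $\mathfrak h=\mathfrak{sl}_n(\RR)$.

\textit{Step 1. $S$ and $E_{n,n-1}$ are in $\mathfrak h$.}\\
The characteristic polynomial of $C(c)$ is $z^n+\sum_j(-1)^{n-j+1}c_jz^{j-1}$. Let $m=\lfloor n/2\rfloor$. Every polynomial
\begin{equation}\label{eq:elliptic}
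z^{n-2m}\prod_{i=1}^m(z^2+\omega_i^2),\qquad0<\omega_1<\dots<\omega_m,
\end{equation}
arises from a constant control. The corresponding matrices $C$ fill an open subset of the affine space $S+\mathrm{span}\{E_{nj}:n-j\text{ odd}\}$. For each of them the group $e^{tC}$ is bounded, so $e^{t_iC}\to I$ for some $t_i\to\infty$. Then $e^{-tC}=\lim e^{(t_i-t)C}\in\Sigma$, so $C\in\mathfrak h$. Therefore $\mathfrak h$ contains the whole affine space.

\textit{Step 2. $E_{n-1,n}$ and $E_{n1}$ are in $\mathfrak h$.}\\
We have $D=[S,E_{n,n-1}]=E_{n-1,n-1}-E_{nn}\in\mathfrak h$. The component of $S$ for the eigenvalue $2$ of $\mathrm{ad}\,D$ is $E_{n-1,n}$, so $E_{n-1,n}\in\mathfrak h$. Hence
\[
\exp\bigl(\pi(E_{n-1,n}-E_{n,n-1})\bigr)=\diag(1,\dots,1,-1,-1)\in\Sigma\cap\Sigma^{-1}.
\]
For $n\geq3$ conjugation by this matrix changes the sign of $E_{n1}$, so $E_{n1}\in\mathfrak h$. For $n=2$ this is part of Step 1.

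\textit{Step 3. Generation.}\\
The relations
\[
[S,E_{in}]=E_{i-1,n}\quad(2\leq i<n),\qquad[E_{nj},S]+[E_{n-1,n},E_{nj}]=E_{n,j+1}\quad(1\leq j\leq n-2)
\]
give $E_{in},E_{ni}\in\mathfrak h$ for all $i<n$. These matrices generate $\mathfrak{sl}_n(\RR)$.
\end{proof}

\section{The range of the deficiency index}\label{sec:range}

\begin{theorem}\label{thm:range}
Let $n\geq2$ and $n\leq d\leq2n$. There is an expression \eqref{eq:ell} with strictly positive $C^\infty$ coefficients and $d(\ell)=d$.
\end{theorem}

The expression $(-1)^ny^{(2n)}+y$ has index $n$. So Theorem \ref{thm:range} follows from Lemma \ref{lem:smooth} and Propositions \ref{prop:periodic} and \ref{prop:lc}.

\subsection{The intermediate values}

These values are attained with $p_j(t+L)=q^{-1}p_j(t)$, where $q=e^{-\kappa L}$, in direct analogy with \eqref{eq:model}.

\begin{proposition}\label{prop:periodic}
Let $1\leq k\leq n-1$. There are $\kappa>0$ and strictly positive trigonometric polynomials $\phi_j$ with a common period such that $p_j=e^{\kappa t}\phi_j$ gives $d(\ell)=n+k$.
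\end{proposition}

\begin{proof}
Let $A$ be diagonal with $k$ entries $2^{k-n}$ and $n-k$ entries $2^k$, so that $\det A=1$. Choose a control with $\Psi(L)$ so close to $A$ that it has $k$ eigenvalues inside the unit circle and $n-k$ outside. Extend $c$ periodically and take the coefficients \eqref{eq:expcoef}. Then \eqref{eq:slowfast} has period $L$. By Lemma \ref{lem:limit} its monodromy matrix is
\[
\begin{pmatrix}\Psi(L)+o(1)&o(1)\\O(1)&o(1)\end{pmatrix},\qquad\kappa\to\infty.
\]
The characteristic polynomial tends to $z^n\det(z-\Psi(L))$. Fix $\kappa$ so large that $n+k$ eigenvalues are inside the unit circle and $n-k$ are outside. This persists when $c_1,\dots,c_n$ are replaced by strictly positive trigonometric polynomials that are close to them in $L^1(0,L)$.

A solution that vanishes on an interval is zero. By periodicity, $\|y\|_{L^2(xL,(x+1)L)}$ is therefore comparable to $|u(xL)|+|\xi(xL)|$, uniformly in $x\in\NN$. So there are exactly $n+k$ independent $L^2$ solutions. Multiply $\ell$ by a constant to get $p_0\geq1$, and apply Lemma \ref{lem:count}.
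\end{proof}

\subsection{The limit-circle case}

A matrix of determinant one cannot contract all directions. However, only the first component of $u$ has to be small, and we exploit this by working in a moving frame.

\begin{proposition}\label{prop:lc}
For $n\geq2$ there is a positive expression with $p_0\geq1$ and $d(\ell)=2n$.
\end{proposition}

\begin{proof}
Fix $0<q<1$ and put $A=\diag(1,q,\dots,q^{n-1})$. The matrix $q^{(n-1)/2}A^{-1}$ has determinant one. By Proposition \ref{prop:dense} there are a control on some $[0,L]$ and $\eps>0$ with
\[
\theta=\|A\Psi(L)\|+\eps<1.
\]
The constant control belonging to \eqref{eq:elliptic} with $(\omega_1,\dots,\omega_m)=(1,\dots,m)$ satisfies $e^{2\pi C}=I$. For $x\in\NN$, put just enough periods of this control in front of the chosen one to make the total length $L_x$ at least $q^{-x}$. We obtain controls $c^{(x)}$ whose fundamental matrices satisfy
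\[
\Psi_x(L_x)=\Psi(L),\qquad\|\Psi_x(s)\|\leq K,\qquad1\leq q^xL_x\leq K,
\]
with $K$ independent of $x$ and $s$. The rescaled functions $q^{-x(n-j+1)}c_j^{(x)}(q^{-x}t)$ form a control on $[0,q^xL_x]$, with fundamental matrix $A^{-x}\Psi_x(q^{-x}t)A^x$.

Put $t_0=1$ and $t_{x+1}=t_x+q^xL_x$. On $[0,1]$ let all $p_j=1$. Suppose that $\ell$ has been defined on $[0,t_x]$. On $(t_x,t_{x+1}]$ use \eqref{eq:expcoef} in the variable $t-t_x$, with the rescaled control and with $\kappa^{-1}$ added to its first component. This addition ensures $p_0\geq1$, and it changes the fundamental matrix by $O(1/\kappa)$. For $y\in\cN$ the initial value of $\xi$ has norm at most $\|R(t_x)\|\,|u(t_x)|$, whatever $\kappa\geq1$ is. By Lemma \ref{lem:limit} we can choose $\kappa=\kappa_x$ so large that
\[
\bigl|A^xu(t)-\Psi_x(q^{-x}(t-t_x))A^xu(t_x)\bigr|\leq\eps|A^xu(t_x)|,\qquad y\in\cN,\quad t_x\leq t\leq t_{x+1}.
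\]
This defines $\ell$ on $[0,\infty)$.

Since $\|A\|=1$, we get $|A^{x+1}u(t_{x+1})|\leq\theta|A^xu(t_x)|$. The first component of $A^xu$ is $y$, so
\[
|y(t)|\leq(K+\eps)\theta^x|u(1)|,\qquad t_x\leq t\leq t_{x+1}.
\]
The intervals have bounded length. Hence $\cN\subset L^2$, and Lemma \ref{lem:count} gives $d(\ell)=2n$.
\end{proof}

\begin{remark}
Both constructions have $p_{n-1}=0$ before the final approximation, and this coefficient can be left at zero. For $n=2$ it follows that $(p_2y'')''+p_0y$, with smooth $p_0,p_2>0$, can have each of the indices $2$, $3$ and $4$.
\end{remark}

\section{Leading coefficient one}\label{sec:monic}

\begin{theorem}\label{thm:monic}
Let $n\geq2$. Every positive expression with $p_n=1$ satisfies $n\leq d(\ell)\leq2n-1$. Each of these values is attained with $p_n=1$ and strictly positive $C^\infty$ coefficients.
\end{theorem}

\subsection{The construction}

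Write $u=(\hat u,w)$, where $\hat u\in\CC^{n-1}$ and $w=y^{(n-1)}$. Let $\hat S$ be the matrix $S$ of size $n-1$. For $\tau>0$ and $\gamma\in[0,\infty)^{n-1}$ define
\[
G(\gamma)=I+\sum_{j=1}^{n-1}(-1)^{n-j}\gamma_jE_{n-1,j}\in\Mat_{n-1}(\RR),\qquad
B(\tau,\gamma)=\begin{pmatrix}e^{-\tau\hat S}G(\gamma)&0\\0&0\end{pmatrix}\in\Mat_n(\RR).
\]
The existence part of Theorem \ref{thm:monic} rests on Lemma \ref{lem:lever}. It is important that the constant $K$ in it does not depend on $R$.

\begin{lemma}\label{lem:lever}
Given $\tau$ and $\gamma$, there is a constant $K$ with the following property. For every $R\in\Mat_n(\CC)$ and $\eps>0$ there is a positive expression on an interval $[0,L]$, $L>\tau$, with $p_n=1$ and $p_0\geq1$, such that every solution with $v(0)=Ru(0)$ satisfies
\[
|u(0)-B(\tau,\gamma)u(L)|\leq\eps|u(L)|,\qquad K^{-1}|u(0)|\leq\|y\|_{L^2(0,L)}\leq K|u(L)|.
\]
\end{lemma}

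\begin{proof}
We take $L=\tau+h$ and use two parameters, first a large $\kappa$ and then a small $h$.

\textit{Step 1. The interval $[0,\tau]$.}\\
Let $p_n=p_0=1$ and $p_{n-1}=\kappa^2$, and let the other coefficients vanish. Put
\[
\mu=|u(0)|+\|y\|_{L^2(0,\tau)},\qquad\nu=|\hat u(\tau)|+\kappa^{-1}|w(\tau)|.
\]
In this step the $O$-constants depend on $n,\tau,R$, whereas $K_1,K_2$ depend only on $n,\tau$.

From $v_1'=y$ and $v_j'=-v_{j-1}$ for $1<j<n$ we get $v_{n-1}=O(\mu)$. Moreover $w'=v_n$ and $w''=\kappa^2w-v_{n-1}$. Hence
\[
w(t)=\alpha e^{\kappa(t-\tau)}+\beta e^{-\kappa t}+g(t),\qquad g(t)=\frac1{2\kappa}\int_0^\tau e^{-\kappa|t-s|}v_{n-1}(s)\,ds,
\]
with $g=O(\mu/\kappa^2)$ and $g'=O(\mu/\kappa)$. Since $w'(0)=O(\mu)$, both $\alpha e^{-\kappa\tau}$ and $\beta$ equal $\frac12w(0)+O(\mu/\kappa)$. In particular both are $O(\mu)$, and
\begin{equation}\label{eq:wends}
w(0)=2\alpha e^{-\kappa\tau}+O(\mu/\kappa),\qquad w(\tau)=\alpha+O(\mu/\kappa).
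\end{equation}
Repeated integration of $w$ gives, uniformly on $[0,\tau]$,
\begin{equation}\label{eq:rod}
u_j(t)=\bigl(e^{t\hat S}\hat u(0)\bigr)_j+\alpha\kappa^{j-n}e^{\kappa(t-\tau)}+O(\mu/\kappa),\qquad1\leq j\leq n-1.
\end{equation}
Taking $t=\tau$ and using \eqref{eq:wends}, we find
\begin{equation}\label{eq:back}
\hat u(0)=e^{-\tau\hat S}\bigl(\hat u(\tau)-\kappa^{-1}w(\tau)e_{n-1}\bigr)+O\Bigl(\frac{\mu+\nu}\kappa\Bigr),\qquad w(0)=O\Bigl(\frac{\mu+\nu}\kappa\Bigr).
\end{equation}
Together with \eqref{eq:rod} for $j=1$, this gives $\mu\leq K_1\nu+O((\mu+\nu)/\kappa)$.

For a lower bound we use \eqref{eq:rod} with $j=1$ again. Its first term is a polynomial of degree at most $n-2$, whose $L^2$ norm is comparable to $|\hat u(0)|$. For large $\kappa$ its second term has norm at least $2|\alpha|e^{-\kappa\tau}$. The angle in $L^2(0,\tau)$ between $e^{\kappa t}$ and the space of these polynomials tends to $\pi/2$. So \eqref{eq:wends} gives $|u(0)|\leq K_2\|y\|_{L^2(0,\tau)}+O(\mu/\kappa)$. Absorbing the error terms, we conclude that for all large $\kappa$
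\begin{equation}\label{eq:rodnorm}
\mu\leq2K_1\nu,\qquad|u(0)|\leq2K_2\|y\|_{L^2(0,\tau)}.
\end{equation}
In particular the errors in \eqref{eq:back} are $O(\nu/\kappa)$.

\textit{Step 2. The interval $(\tau,L]$.}\\
Let $p_n=1$, $p_{n-1}=0$ and
\[
p_{j-1}=\kappa\gamma_j\frac{(n-j+2)!}{h^{n-j+2}}+\delta_{j,1},\qquad1\leq j\leq n-1.
\]
In this step $\kappa$ is fixed, $h\to0$, and the $O$-constants may also depend on $\kappa$ and $\gamma$. The vector $v(\tau)$ is linear in $u(0)$, so $v(\tau)=O(|u(\tau)|)$ by \eqref{eq:rodnorm}. Integrating \eqref{eq:system} gives
\[
w(t)=w(\tau)+\sum_{j=1}^{n-1}(-1)^{n-j}\int_\tau^t\frac{(t-s)^{n-j+1}}{(n-j+1)!}\,p_{j-1}u_j(s)\,ds+O(h|u(\tau)|).
\]
The kernel acting on $u_j$ has integral at most $\kappa\gamma_j+O(h)$, and for $t=L$ its integral is $\kappa\gamma_j+O(h)$. Also $|\hat u(t)-\hat u(\tau)|\leq h\max_{[\tau,L]}|u|$. For small $h$ these facts imply $\max_{[\tau,L]}|u|=O(|u(\tau)|)$, and then
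\[
u(L)=\Bigl(I+\kappa\sum_{j=1}^{n-1}(-1)^{n-j}\gamma_jE_{nj}+O(h)\Bigr)u(\tau).
\]
Inverting this matrix gives
\begin{equation}\label{eq:spring}
\hat u(\tau)=\hat u(L)+O(h|u(L)|),\qquad
w(\tau)=w(L)-\kappa\sum_{j=1}^{n-1}(-1)^{n-j}\gamma_ju_j(L)+O(h|u(L)|).
\end{equation}

\textit{Step 3. Choice of the parameters.}\\
For each large $\kappa$, by Step 2 we can take $h$ so small that $\nu\leq(3+|\gamma|)|u(L)|$, $\|y\|_{L^2(\tau,L)}\leq|u(L)|$ and
\[
\bigl|\hat u(\tau)-\kappa^{-1}w(\tau)e_{n-1}-G(\gamma)\hat u(L)\bigr|\leq2\kappa^{-1}|u(L)|.
\]
The norm estimates now follow from \eqref{eq:rodnorm}. By \eqref{eq:back}, $|u(0)-B(\tau,\gamma)u(L)|$ is at most $|u(L)|/\kappa$ times a constant depending only on $n,\tau,\gamma,R$. It remains to take $\kappa$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monic}, existence]
Let $0\leq k\leq n-1$ and $0<q<1$. The pole placement theorem \cite{So98} states that if $b$ is a real cyclic vector of a real matrix $F$, then $F+bf^*$ has any prescribed real monic characteristic polynomial of the right degree for a suitable real vector $f$. It applies to $F=e^{-\hat S}$ and $b=Fe_{n-1}$, because $\hat S$ is a polynomial in $F$. So there is a matrix $G=I+e_{n-1}f^*$ such that $e^{-\hat S}G$ has the eigenvalues
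\[
q^{-1},\dots,q^{-k},\qquad q,\dots,q^{n-1-k}.
\]
The last diagonal entry of $G$ is $\det G>0$. If $\gamma'_{n-1}=2$, the last row of $G(\gamma')G(\gamma)$ has the entries $(-1)^{n-j}(\gamma_j'-\gamma_j)$ for $j<n-1$, followed by $\gamma_{n-1}-1$. Hence $G=G(\gamma')G(\gamma)$ for suitable non-negative $\gamma,\gamma'$. For a small fixed $\tau$, the matrix
\[
B=B(1,\gamma')B(\tau,\gamma)
\]
therefore has simple eigenvalues, $k$ outside the unit circle and $n-k$ inside. Let $\eps$ be given by Lemma \ref{lem:cone}.

Put $t_0=1$ and let all $p_j=1$ on $[0,1]$. Given $\ell$ on $[0,t_x]$, append two intervals from Lemma \ref{lem:lever}, first for $(1,\gamma')$ and then for $(\tau,\gamma)$. Each time take for $R$ the matrix \eqref{eq:R} at the left endpoint. Let $t_{x+1}>t_x+1$ be the new right endpoint. If the two errors are small enough, then for all $y\in\cN$
\[
u(t_x)=B_xu(t_{x+1}),\qquad\|B_x-B\|\leq\eps,\qquad K^{-1}|u(t_x)|\leq\|y\|_{L^2(t_x,t_{x+1})}\leq K|u(t_{x+1})|,
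\]
with $K$ independent of $x$. Each $B_x$ is invertible, since $y\mapsto u(t)$ is a bijection on $\cN$. Thus $y\in\cN$ is in $L^2$ exactly when $(u(t_x))_x$ is square summable. Lemmas \ref{lem:cone} and \ref{lem:count} give $d(\ell)=n+k$, and Lemma \ref{lem:smooth} makes the coefficients smooth and strictly positive.
\end{proof}

\begin{remark}
For $n=2$ one interval per step is enough, since $B(1,3)=\diag(-2,0)$. The equation $y^{(4)}-(p_1y')'+p_0y=0$ then describes a uniform beam made of sections under high tension, separated by short stiff springs. The additional $L^2$ solution is nearly constant on most of each section, and it is multiplied by about $-\frac12$ from one section to the next.
\end{remark}

\subsection{The upper bound}

Let $\ell$ be positive with $p_n=1$. Choose a real basis $y_1,\dots,y_n$ of $\cN$, with Wronskian $\Delta(t)$, and put $\rho(t)=R(t)_{nn}$. On $\cN$ we have $u'=(S+E_{nn}R)u$, so
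\begin{equation}\label{eq:wronskian}
\Delta'=\rho\Delta,\qquad t>0.
\end{equation}
Let $g_s\in\cN$ be the solution with $u(s)=e_n$. By \eqref{eq:energy},
\begin{equation}\label{eq:gs}
\int_0^s|g_s^{(n)}|^2\,dt\leq\rho(s).
\end{equation}
In particular $\rho\geq0$.

\begin{lemma}\label{lem:gram}
There are $\eta,b>0$, depending only on $n$, such that for all $a,h>0$ with $\int_a^{a+h}\rho\,dt\leq\eta$,
\[
\det\Bigl(\int_a^{a+h}y_iy_j\,dt\Bigr)_{i,j=1}^n\geq b\,h^{n^2}\Delta(a)^2.
\]
\end{lemma}

\begin{proof}
For $1\leq i\leq n$ choose $\sigma_i\in[\frac{2i-1}{2n},\frac{2i}{2n}]$ such that $s_i=a+h\sigma_i$ satisfies $\rho(s_i)\leq2n\eta/h$. Put $f_i(\sigma)=h^{1-n}g_{s_i}(a+h\sigma)$. By \eqref{eq:gs}, $\int_0^{\sigma_i}|f_i^{(n)}|^2d\sigma\leq2n\eta$. Taylor's formula at $\sigma_i$ shows that on $[0,\frac1{2n}]$ the function
\[
f_i(\sigma)-\frac{(\sigma-\sigma_i)^{n-1}}{(n-1)!}
\]
and its first $n-1$ derivatives are bounded by $\sqrt{2n\eta}$.

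The tuples $(\sigma_i)$ lie in a compact set on which the polynomials $(\sigma-\sigma_i)^{n-1}$ are linearly independent. So for small $\eta$ the Gram determinant of the $f_i$ on $[0,\frac1{2n}]$ is bounded below, and their Wronskian at $0$ is bounded above in modulus, by positive constants depending only on $n$. Hence the Gram determinant is at least $b$ times the square of the Wronskian.

This inequality is invariant under a change of basis, so it also holds for the functions $y_i(a+h\sigma)$. Their Wronskian at $0$ is $h^{n(n-1)/2}\Delta(a)$. Their Gram determinant is at most $h^{-n}$ times the determinant in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monic}, upper bound]
We may assume $p_0\geq1$. Suppose $d(\ell)=2n$. Then $\cN\subset L^2$ by Lemma \ref{lem:count}, so Lemma \ref{lem:gram} gives a constant $K$ such that
\begin{equation}\label{eq:short}
h^{n^2}\Delta(a)^2\leq K\qquad\text{whenever}\quad\int_a^{a+h}\rho\,dt\leq\eta.
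\end{equation}
Put $a_0=1$ and choose $a_{x+1}>a_x$ with $\int_{a_x}^{a_{x+1}}\rho\,dt=\eta$. Such a point exists, since otherwise $h$ could be arbitrarily large in \eqref{eq:short}. By \eqref{eq:wronskian}, $\Delta(a_x)=e^{x\eta}\Delta(1)$. Then \eqref{eq:short} shows that $a_{x+1}-a_x$ decays geometrically. So the sequence $a_x$ is bounded while $|\Delta(a_x)|\to\infty$, which contradicts the continuity of $\Delta$.
\end{proof}

\begin{corollary}
Let $n\geq2$. For smooth positive coefficients on $\RR$, the deficiency index of $\ell$ on $C_c^\infty(\RR)$ takes exactly the values $0,\dots,2n$. If $p_n=1$, it takes exactly the values $0,\dots,2n-2$.
\end{corollary}

\begin{proof}
The index on $\RR$ is $d_-+d_+-2n$, where $d_\pm$ are the indices on the two half-lines \cite{We87}. These depend only on the coefficients near $\pm\infty$, so any two half-line examples can be joined smoothly.
\end{proof}

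\section{The Dirichlet index}\label{sec:dirichlet}

Let $\ell$ have smooth positive coefficients with $p_0\geq1$. The functions $y\in H^n_{\mathrm{loc}}[0,\infty)$ with
\[
Q(y)=\sum_{j=0}^n\int_0^\infty p_j|y^{(j)}|^2\,dt<\infty
\]
form a Hilbert space $\mathcal W$. The solutions in $\mathcal W$ are the orthogonal complement of $C_c^\infty(0,\infty)$, and the dimension of this complement is the \emph{Dirichlet index}. The following example imitates \eqref{eq:model} with the scalar $A=-\frac12$.

\begin{theorem}\label{thm:dirichlet}
For every $n\geq2$ there is an expression with strictly positive $C^\infty$ coefficients and $p_0\geq1$ whose Dirichlet index is greater than $n$.
\end{theorem}

\begin{proof}
For integers $x\geq1$ put $\delta_x=16^{-x}$ and $s_x=x+\frac13$, and let
\[
I_x=(x-\delta_x,x+\delta_x),\qquad J_x=(s_x-\delta_x,s_x+\delta_x).
\]
Define $a_0=\delta_x^{-2}$ on $I_x$ and $a_0=1$ elsewhere. Define $a_2=\delta_x^2$ on $J_x$, $a_2=\delta_x^{-1}$ on $[x,x+1)\setminus J_x$, and $a_2=1$ on $[0,1)$.

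With $s_0=0$, the function equal to $(-2)^{-x}(t-x)$ on $[s_{x-1},s_x]$ is continuous. Round its corners inside the intervals $J_x$ to get a smooth function $f$ with $f''=O(1/\delta_x)$ on $J_x$. Then $f\in L^2$, and the intervals $I_x,J_x$ contribute $O(\delta_x)$ to $\int(a_0f^2+a_2f''^2)\,dt$. So this integral is finite. We can therefore choose smooth strictly positive $p_0,\dots,p_n$ with $p_0\geq a_0$, $p_2\geq a_2$ and $Q(f)<\infty$.

Let $y\in\mathcal W$ with $Q(y)\leq1$. By the Cauchy--Schwarz inequality, the mean of $y$ over $I_x$ has modulus at most $\delta_x^{1/2}$. It differs from $y(x)$ by at most $\delta_x\int_{I_x}|y''|\,dt\leq\delta_x$, because $a_2\geq1$ on $I_x$. Thus $|y(x)|\leq2\cdot4^{-x}$. Also
\[
\Bigl|\int_x^{x+1}(t-s_x)y''\,dt\Bigr|^2\leq\int_x^{x+1}\frac{(t-s_x)^2}{a_2(t)}\,dt\leq2\delta_x.
\]
Integration by parts now gives
\[
\tfrac23y'(x+1)+\tfrac13y'(x)=y(x+1)-y(x)+\int_x^{x+1}(t-s_x)y''\,dt=O(4^{-x}),
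\]
uniformly in $y$. Consecutive terms of the sequence $(-2)^xy'(x)$ therefore differ by $O(2^{-x})$, and
\[
\Lambda(y)=\lim_{x\to\infty}(-2)^xy'(x)
\]
is a bounded linear functional on $\mathcal W$. It vanishes on functions of bounded support, and $\Lambda(f)=1$. So $\Lambda(y),y(0),\dots,y^{(n-1)}(0)$ are $n+1$ linearly independent bounded functionals that vanish on $C_c^\infty(0,\infty)$.
\end{proof}

\end{document}
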